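\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\Sh}{\mathrm S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\CV}{\mathcal V}
\newcommand{\CP}{\mathcal P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}

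\begin{document}

\title[Generalized Shalika models]{Generalized Shalika models for finite general linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the twisted Jacquet module of Shalika type of every irreducible representation of $\GL_{kn}(\Fq)$ or $\mathrm U_{kn}(\Fq)$ into irreducible representations of $\GL_n(\Fq)$ or $\mathrm U_n(\Fq)$. Shi and Wang found the multiplicity of the trivial representation for $k=2$. We express all multiplicities, for every $q$, first by Kac polynomials and then by Frobenius-fixed elements of canonical bases. This classifies the pairs with nonzero multiplicity once $q$ exceeds an explicit bound. For principal series representations we obtain, for every $q$, a classification on the dual side by block companion matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraic closure $\K$ of $\Fq$ and integers $k\ge2$, $n\ge1$. Put $N=kn$, $W=\K^n$ and $V=W^k$, and write endomorphisms of $V$ as $k\times k$ block matrices. Let $G=\GL(V)$, let $U\subset G$ be the block upper unitriangular group, and embed $M=\GL(W)$ diagonally. The Shalika subgroup $\Sh=MU$ has a projection $g\mapsto\bar g$ onto $M$ and a homomorphism
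\[
\mathfrak c:\Sh\longrightarrow\mathbb G_a,\qquad \mathfrak c(mu)=\sum_{a=1}^{k-1}\tr u_{a,a+1}.
\]
Let $F$ be one of the two Frobenius endomorphisms of Subsection \ref{ss-frob}. We put $\epsilon=1$ if $G^F$ and $M^F$ are general linear groups, $\epsilon=-1$ if they are unitary groups, and $\bq=\epsilon q$. A nontrivial additive character $\psi$ of $\Fq$ gives the character $\psi_\Sh=\psi\circ\mathfrak c$ of $\Sh^F$.

\begin{defn}
For $\pi\in\Irr(G^F)$ and $\sigma\in\Irr(M^F)$, put
\[
S(\pi,\sigma)=\dim\Hom_{\Sh^F}(\pi,\sigma\otimes\psi_\Sh).
\]
If this number is nonzero, $\pi$ is said to have a \emph{$\sigma$-Shalika model}.
\end{defn}

Thus $S(\pi,\sigma)$ is the multiplicity of $\sigma$ in the twisted Jacquet module $\pi_{U,\psi}$. The case $k=2$, $\sigma=1$ is the finite analogue of the model of Jacquet and Shalika \cite{JS}. In this case Nien \cite{Ni} proved multiplicity one, and Shi and Wang \cite{SW} determined the multiplicity for all $\pi$. Shi \cite{Shi} has since computed periods of Deligne--Lusztig characters against one-dimensional characters of spherical subgroups. For general $\sigma$ the problem is no longer spherical, and the multiplicities can grow with $q$.

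For cuspidal representations of general linear groups, $\pi_{U,\psi}$ was described by Prasad \cite{P} when $k=2$ and by Gorodetsky and Hazan \cite{GH} for all $k$. See \cite{BKK} for other twisted Jacquet modules of cuspidal representations, \cite{HV} for induced representations, and \cite{LW} for related questions on symplectic and orthogonal groups. Here we treat all $\pi$ and all $\sigma$, for both forms of $G$.

\subsection{Main results}
By \cite{LS}, $\Irr(G^F)$ is parametrized by the families $(\lambda^a)_{a\in\K^\times}$ of partitions of total size $N$ that are invariant under $a\mapsto a^{\bq}$. The semisimple label of the representation has the eigenvalue $a$ with multiplicity $|\lambda^a|$, and the trivial representation has $\lambda^1=(N)$. Let $\pi$ correspond to $(\lambda^a)$ and $\sigma$ to $(\mu^b)$. We use the following data.
\begin{itemize}
\item $I_\pi=\{(a,i):1\le i\le|\lambda^a|\}$, $I_\sigma=\{(b,j):1\le j\le|\mu^b|\}$ and $I=I_\pi\sqcup I_\sigma$. We order $\K^\times$ arbitrarily and identify $I_\pi$, $I_\sigma$ lexicographically with $\{1,\dots,N\}$, $\{1,\dots,n\}$.
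\item $\phi$ is the permutation of $I$ that raises the first coordinate to the power $\bq$.
\item $\mathbb W=\prod_aS_{|\lambda^a|}\times\prod_bS_{|\mu^b|}$, and $\rho$ is the tensor product of the irreducible representations indexed by the $\lambda^a$ and $\mu^b$. We let $\phi$ act on $\rho$ by permuting the factors.
\item $\alpha\in\Z^I$ has entries $\lambda^a_i$ and $\mu^b_j$, and $\xi\in(\K^\times)^I$ has entries $a$ and $b^{-1}$. For $\beta\in\Z^I$ we write $\xi^\beta=\prod\xi_i^{\beta_i}$.
\end{itemize}
The vector $\alpha$ lies in the lattice
\[
\Lambda=\Big\{\beta=(\lambda;\mu)\in\Z^N\times\Z^n:\sum\lambda_i=k\sum\mu_j\Big\}.
\]
We call $\ell(\beta)=\sum\mu_j$ the \emph{level} of $\beta$, and put $(\beta,\beta')=\beta\cdot\beta'-(k-1)\ell(\beta)\ell(\beta')$. Then $\Lambda$ is the root lattice of a graph $\Gamma$ with at most one branch vertex. The simple roots are the vectors $\varepsilon_{i+1}-\varepsilon_i$ in $\Z^N$ and in $\Z^n$, together with $\alpha_*=(1^k,0^{N-k};1,0^{n-1})$. Let $A_\beta(t)$ be the Kac polynomial, which counts the absolutely indecomposable representations of $\Gamma$ of dimension $\beta$.

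If a permutation $w\in S_N\times S_n$ fixes $\beta$, put $\sgn_\beta(w)=\prod_c(-1)^{(|c|-1)\beta_c}$, where $c$ runs over the cycles of $w$. If $\phi$ fixes $\beta$, put
\[
\sg(\beta)=\epsilon^{(\beta,\beta)/2}\sgn_\beta(\phi).
\]

There is a graded representation $H_m$ of $S_{km}\times S_m$ whose invariants under each Young subgroup $S_\lambda\times S_\mu$ have Poincar\'e polynomial $A_{(\lambda;\mu)}(t)$; see Lemma \ref{lem-positive}. Call a nonempty set $B\subset I$ a \emph{block} if $|B\cap I_\pi|=k|B\cap I_\sigma|$, and call it \emph{balanced} if moreover $\prod_{i\in B}\xi_i=1$. Transport of structure gives a graded space $H_B$ for each block. Put
\[
\Pi_\xi^d=\bigoplus_{\CP}\ \bigotimes_{B\in\CP}H_B,\qquad \Pi_\xi=\bigoplus_d\Pi^d_\xi,
\]
where $\CP$ runs over the partitions of $I$ into $d$ balanced blocks. Both $\mathbb W$ and $\phi$ act on $\Pi_\xi^d$. For a graded space $H$ we write $\Tr_t(w,H)=\sum_it^i\Tr(w,H^i)$.

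\begin{thm}\label{main1}
For every $q$, $\pi$ and $\sigma$, we have
\[
S(\pi,\sigma)=\sg(\alpha)\sum_d\epsilon^d\,\Tr_{\bq}\big(\phi,\Hom_{\mathbb W}(\rho,\Pi^d_\xi)\big).
\]
\end{thm}

\begin{rmk}
Let $k=2$ and $\sigma=1$. Then only the spaces $H_m^{S_m}$ contribute. They are governed by a subgraph of type $D$, so they vanish for $m\ge2$, while $H_1$ is the sign character. Hence $\Pi_\xi^{S_n}$ is the sign twist of the permutation representation on the matchings of $I_\pi$ that pair inverse eigenvalues. This is the multiplicity-free representation in the main theorem of \cite{SW}, and we recover that theorem.
\end{rmk}

The trace in Theorem \ref{main1} involves cancellation, so it does not yet show when a model exists. For this we need more notation.

\begin{defn}\label{def-D}
Let $R_\xi^+$ be the set of positive roots $\beta$ with $\xi^\beta=1$.
\begin{itemize}
\item $\Delta$ is the set of real roots in $R^+_\xi$ of level $\le n$ that are not sums of two elements of $R^+_\xi$, and $J\subset\Delta$ is the subset of level $0$.
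\item $D$ consists of $0$ and the imaginary roots $\gamma\in R_\xi^+$ of level $\le n$ such that $(\gamma,\delta)\le0$ for all $\delta\in\Delta$. Both $\Delta$ and $D$ are finite.
\item Put $p(\beta)=1-(\beta,\beta)/2$. For $\gamma\in D$ put $d(\gamma)=p(\gamma)$ if $(\gamma,\gamma)<0$. If $\gamma\neq0$ is isotropic, $d(\gamma)$ is the largest $m$ with $\gamma/m\in R^+_\xi$. Finally $d(0)=0$.
\item $\gamma\in D$ is \emph{exceptional} if $(\gamma,\gamma)<0$ and $(\gamma,\theta)=-1$ for some isotropic $\theta\in R_\xi^+$.
\item $D^\circ$ is the set $D^\phi$ of $\phi$-fixed elements of $D$, from which, if $\epsilon=-1$, we remove the exceptional $\gamma$ with $d(\gamma)$ odd.
\end{itemize}
\end{defn}

For $\gamma\in D$, form the graph with vertex set $\Delta\sqcup\{\infty\}$ that has $-(\delta,\delta')$ edges between distinct $\delta,\delta'\in\Delta$ and $-(\gamma,\delta)$ edges between $\infty$ and $\delta$. Let $\mathbf U_\gamma$ be the algebra generated by $e_\delta$ and $e_\infty$ subject to the Serre relations of this graph. Let $\mathbf B_\gamma$ be the set of elements of its canonical basis that
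\begin{itemize}
\item have degree $1$ in $e_\infty$ and degrees $m_\delta$ in the $e_\delta$, with $\gamma+\sum m_\delta\delta=\alpha$, and
\item do not lie in $\sum_{\delta\in J}(e_\delta\mathbf U_\gamma+\mathbf U_\gamma e_\delta)$.
\end{itemize}
For $\gamma\in D^\phi$, let $F$ be the automorphism (if $\epsilon=1$) or anti-automorphism (if $\epsilon=-1$) of $\mathbf U_\gamma$ with $F(e_\delta)=e_{\phi\delta}$ and $F(e_\infty)=e_\infty$. It permutes $\mathbf B_\gamma$.

\begin{thm}\label{main2}
For every $q$, $\pi$ and $\sigma$, we have
\[
S(\pi,\sigma)=\sum_{\gamma\in D^\circ}c_\gamma(q)\,|\mathbf B_\gamma^F|.
\]
Here $c_\gamma$ is an integer polynomial of degree $d(\gamma)$ with positive leading coefficient, depending only on $\gamma$, $\epsilon$, $\phi$ and $R_\xi^+$.

If $\pi$ has a $\sigma$-Shalika model, then $\mathbf B_\gamma^F\ne\emptyset$ for some $\gamma\in D^\circ$. The converse holds if $q\ge2^{N(N+1)/2}$. It holds for every $q$ if $\epsilon=1$ and $\phi=1$.
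\end{thm}

The conditions $\epsilon=1$, $\phi=1$ say that $\pi$ and $\sigma$ are principal series representations of general linear groups, that is, constituents of representations induced from characters of Borel subgroups.

\begin{rmk}\label{rm-q}
The converse is false without some hypothesis on $q$. Let $\pi$ be the cuspidal representation of $\GL_6(\mathbb F_2)$ attached to a character of order $9$, and let $\sigma$ be a cuspidal representation of $\GL_3(\mathbb F_2)$. Then $\Gamma=\widetilde E_7$ and $\alpha=(1^6;1^3)$ is its null root, so $\alpha\in D^\circ$ and $\mathbf B_\alpha=\{e_\infty\}$. By \cite{P}, however, $\pi_{U,\psi}$ is induced from the trivial character of $\mathbb F_8^\times$, and this group fixes no nonzero vector of the three-dimensional representation $\sigma$. Our bound on $q$ is crude. We do not know whether it can be made independent of $N$.
\end{rmk}

Shi and Wang relate their theorem to relative Langlands duality through the Macdonald correspondence \cite{Ma}. Our last result is a criterion of this kind for all $\sigma$. Fix an embedding $\K^\times\hookrightarrow\C^\times$. Let $x_\pi\in\GL_N(\C)$ be a matrix whose Jordan type at each eigenvalue $a$ is the transpose of $\lambda^a$, and define $x_\sigma\in\GL_n(\C)$ likewise. For $\epsilon=1$ these matrices encode the Macdonald parameters.

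\begin{thm}\label{main3}
The space $\Hom_{\mathbb W}(\rho,\Pi_\xi)$ is nonzero if and only if
\begin{itemize}
\item[$(*)$] $x_\pi$ is conjugate to the block companion matrix of a monic matrix polynomial of degree $k$ with constant term $(-1)^kx_\sigma$.
\end{itemize}
Hence, for every $q$, condition $(*)$ is necessary for $\pi$ to have a $\sigma$-Shalika model. It is also sufficient if $\epsilon=1$ and $\phi=1$.
\end{thm}

For $k=2$, condition $(*)$ says that $x_\pi$ is conjugate to $\left(\begin{smallmatrix}0&-x_\sigma\\1&C\end{smallmatrix}\right)$ for some matrix $C$.

\subsection{Methods and organization of this paper}
The method of \cite{SW} extracts the leading term of a character sum. This determines a bounded multiplicity, but here we need the whole sum. After the preliminaries of Section \ref{sec-prelim}, we evaluate its unipotent part in Section \ref{sec-lie} by a Fourier transform on the Lie algebra. The link with quivers comes from the classical realization theory of matrix polynomials, in the spirit of Maffei's description of Slodowy slices \cite{Maf}. Section \ref{sec-mult} sums over semisimple elements and proves Theorem \ref{main1}.

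The closest earlier results concern tensor products. Hausel, Letellier and Rodriguez-Villegas \cite{HLR} expressed generic tensor product multiplicities by Kac polynomials. Letellier \cite{L2} treated unipotent characters, Scognamiglio \cite{Sc} split semisimple characters, and Letellier and Rodriguez-Villegas \cite{LR} generic and unipotent characters of unitary groups. Our use of plethystic exponentials follows these papers.

Section \ref{sec-signs} proves Theorem \ref{main2}. As in Bozec--Schiffmann \cite{BS}, we view the Kac polynomials together as a Lie-theoretic character. We decompose it under the Kac--Moody algebra generated by $\Delta$, and a parity argument for canonical bases shows that all terms have the same sign. The exceptional roots are those of case (III) in \cite[Theorem 8.1]{CB}, and they need an exact computation. Section \ref{sec-dual} deduces Theorem \ref{main3} by means of multiplicative preprojective algebras.

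\subsection{Convention}
Representations are complex. We write $h_m,e_m,p_m,s_\lambda$ for the usual symmetric functions, $\omega$ for the involution exchanging $h_m$ and $e_m$, and $\langle\,,\rangle$ for the Hall pairing. For a series $f$, $\Exp f=\exp\sum_{r\ge1}f^{[r]}/r$, where $f^{[r]}$ is obtained by raising all variables, including $t$, to the power $r$.

\section{Preliminaries: Frobenius endomorphisms and Kac polynomials}\label{sec-prelim}

\subsection{Frobenius endomorphisms}\label{ss-frob}
Let $x^{(q)}$ denote the entrywise $q$-th power of a matrix. If $\epsilon=1$, then $F(x)=x^{(q)}$. If $\epsilon=-1$, let $E$ be the block antidiagonal matrix with $E_{a,k+1-a}=(-1)^{a-1}$, and put $x^*=E\,{}^tx^{(q)}E^{-1}$. Then $F(g)=(g^*)^{-1}$ on $G$ and $F(x)=-x^*$ on $\mathfrak{gl}_N$. Since
\[
(x^*)_{ab}=(-1)^{a+b}\,{}^tx^{(q)}_{k+1-b,\,k+1-a},
\]
the groups $M$, $U$ and the map $\mathfrak c$ are defined over $\Fq$. For $k=2$ these are the structures used in \cite{SW}.

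\subsection{The root system}
Replacing $\Z^N\times\Z^n$ by $\Z^r\times\Z^l$, with $r\ge k$ and $l\geq1$, gives a graph $\Gamma_{r,l}$. It consists of two chains and the vertex $\alpha_*$, which is joined to the $k$-th vertex of the first chain and the first vertex of the second, when these exist. A vector $(\lambda;\mu)$ of level $\ell$ has coefficient $\ell$ at $\alpha_*$, and coefficients
\begin{equation}\label{eq-coord}
\ell\min(i,k)-\lambda_1-\dots-\lambda_i\qquad\text{and}\qquad\ell-\mu_1-\dots-\mu_j
\end{equation}
along the two chains.

By Kac's theorem \cite{K1}, $A_\beta\neq0$ if and only if $\beta$ is a positive root. In that case $A_\beta$ is monic of degree $p(\beta)$, is independent of the orientation, and depends only on the Weyl group orbit of $\beta$. So in positive level $A_{(\lambda;\mu)}$ is unchanged by permuting the entries of $\lambda$ or $\mu$ and by appending zeros. With \eqref{eq-coord} this shows that
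\begin{equation}\label{eq-bound}
0\le\lambda_i\le\ell\quad\text{and}\quad\mu_j\ge0\qquad\text{for every root $(\lambda;\mu)$ of level $\ell>0$.}
\end{equation}

Let $\mathcal W$ be the Weyl group of $\Gamma$, and $\Lambda^+$ the monoid generated by the simple roots.

\begin{lem}\label{lem-cone}
\textup{(i)} A vector $\beta\neq0$ is a positive imaginary root if and only if $\mathcal W\beta\subset\Lambda^+$. In particular, sums of positive imaginary roots are imaginary roots.

\textup{(ii)} Let $\beta,\beta'\in\Lambda^+$ be nonzero vectors of nonpositive norm. Then $(\beta,\beta')\le0$. If $(\beta,\beta')=0$, they are isotropic and proportional. If $(\beta,\beta')=-1$, one of them is isotropic.
\end{lem}
\begin{proof}
(i) If $\mathcal W\beta\subset\Lambda^+$, an element of least height in the orbit pairs nonpositively with all simple roots. No component of its support is of finite type, so each component contains the branch vertex. Thus the support is connected, and \cite[Theorem 5.4]{K2} applies. The converse is standard.

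(ii) The vectors $(\beta,\sqrt{k-1}\,\ell(\beta))$ and $(\beta',\sqrt{k-1}\,\ell(\beta'))$ lie in the closed forward cone of a Minkowski space. Use the reverse Cauchy--Schwarz inequality and the evenness of $\Lambda$.
\end{proof}

\subsection{Generating series}
Let $X,Y$ be infinite sets of variables, and put
\[
\mathbb H=\sum_{|\mu|>0}A_{(\lambda;\mu)}(t)\,X^\lambda Y^\mu .
\]

\begin{lem}\label{lem-positive}
The part of $\mathbb H$ of degree $m$ in $Y$ is the Frobenius characteristic of a graded representation $H_m$ of $S_{km}\times S_m$.
\end{lem}
\begin{proof}
Let $\mathbb V$ be the symmetric function in three sets of variables whose coefficients count absolutely indecomposable vector spaces with three flags of given types. By \cite{HLR} and \cite[Theorem 1.1.1]{L2}, its Schur coefficients lie in $\mathbb N[t]$. By \eqref{eq-coord},
\[
A_{(\lambda;\mu)}=A_{(0^k,\lambda;\mu)}=\langle\mathbb V,\ h_\lambda\otimes h_{(k-1)m}h_\mu\otimes h_m^k\rangle\qquad(|\mu|=m).
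\]
Hence $\langle\mathbb H,s_\lambda\otimes s_\mu\rangle=\langle\mathbb V,s_\lambda\otimes h_{(k-1)m}s_\mu\otimes h_m^k\rangle\in\mathbb N[t]$.
\end{proof}

Let $\widetilde H_\nu(X;t)$ be the modified Hall--Littlewood function. The coefficient of $X^\lambda$ in $\widetilde H_\nu(X;q)$ counts the flags of type $\lambda$ over $\Fq$ stable under a nilpotent matrix of Jordan type $\nu$. Let $a_\nu(q)$ be the order of the centralizer of this matrix in the general linear group. Let $[\nu,\nu']$ be the dimension of the space of maps intertwining nilpotent matrices of types $\nu'$ and $\nu$. With $Z=(z_1,\dots,z_k)$, put
\[
\Omega=\sum_{\nu,\nu'}\frac{t^{[\nu,\nu']}\,\widetilde H_\nu(X;t)\widetilde H_\nu(Z;t)\widetilde H_{\nu'}(Y;t)}{a_\nu(t)a_{\nu'}(t)},\qquad\Omega_0=\Omega|_{Y=0}.
\]

\begin{lem}\label{lem-hua}
We have $\Omega_0=\Exp\big(p_1(X)p_1(Z)/(t-1)\big)$. In degree $n$ in $Y$, the coefficient of $(z_1\cdots z_k)^n$ in $\Omega/\Omega_0$ agrees with $\Exp(\mathbb H/(t-1))$.
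\end{lem}
\begin{proof}
This is a version of Hua's formula \cite{Hua}. Consider tuples over $\Fq$ consisting of a linear map $W'\to V'$, one flag in $W'$ and two flags in $V'$, the second with $k$ steps. At $t=q$, the series $\Omega$ counts tuples, each weighted by its number of nilpotent endomorphisms divided by its number of automorphisms. If the indecomposable summands have multiplicities $m_i$ and residue fields $\mathbb F_{q_i}$, this weight is $\prod q_i^{m_i^2-m_i}/|\GL_{m_i}(\mathbb F_{q_i})|$. Now
\[
\sum_m\frac{q^{m^2-m}}{|\GL_m(\Fq)|}z^m=\exp\sum_{r\geq1}\frac{z^r}{r(q^r-1)}.
\]
By Galois descent, $\Omega=\Exp(\mathbb A/(t-1))$, where $\mathbb A$ counts absolutely indecomposable tuples.

Those with $W'=0$ are lines, and they contribute $p_1(X)p_1(Z)$. The others are the absolutely indecomposable representations of positive level of the graphs $\Gamma_{k+r,l}$, with the arms oriented towards $V'$ and $W'$. Indeed, a noninjective arrow in an arm would split off a summand. By \eqref{eq-coord}, they contribute
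\[
\sum_{|\mu|>0}A_{(|\mu|-b_1,\dots,|\mu|-b_k,\lambda;\mu)}(t)\,X^\lambda Y^\mu z_1^{b_1}\cdots z_k^{b_k}.
\]
By \eqref{eq-bound}, every nonzero term has $b_a\le|\mu|$ for all $a$. So only the terms with $b_1=\dots=b_k=|\mu|$ affect the required coefficient, and these give $\mathbb H$.
\end{proof}

\section{A Lie algebra formulation}\label{sec-lie}

In this section we evaluate the part of the period that comes from unipotent elements.

\subsection{Green functions}
For a symmetric function $f$ of degree $N$, let $Q_f$ take the value $\langle\widetilde H_\nu(X;\bq),f\rangle$ on the unipotent elements of $G^F$, and on the nilpotent elements of $\mathfrak{gl}_N^F$, of type $\nu$. We extend $Q_f$ by zero, and use the same notation for $M$. The Green function of a maximal torus of type $w$ is $Q_{p_w}$, where $p_w$ is the power sum given by the cycle type. For unitary groups, types are measured from the torus $\mathrm U_1^N$, and this statement is Ennola duality \cite{Kaw}.

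For $x\in\mathfrak{gl}_N^F$ put
\[
R_f(x)=\Big\langle\prod_o\widetilde H_{\nu(o)}(X^{|o|};\bq^{|o|}),\ f\Big\rangle .
\]
Here $o$ runs over the orbits of $a\mapsto\epsilon a^q$ on the eigenvalues of $x$, and $\nu(o)$ is the Jordan type there. Thus $R_{p_w}$ is the Deligne--Lusztig induction of the constant function $1$. The centralizer of $x$ in $G^F$ has order $\epsilon^N\prod_oa_{\nu(o)}(\bq^{|o|})$. With $\widehat\varphi(x)=\sum_y\psi(\tr xy)\varphi(y)$, Springer's formula \cite{Sp} reads
\begin{equation}\label{eq-springer}
\widehat Q_{\omega f}=\bq^{\binom N2}R_f .
\end{equation}
It expresses the fact that the Fourier--Deligne transform exchanges the Springer and Grothendieck sheaves up to the sign character \cite{Br,L1}. For $\GL_N$, with either Frobenius map, it holds for all $q$: the trace form is nondegenerate, and the two definitions of Green functions agree by \cite{Sho}.

\subsection{Matrix polynomials}
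A \emph{monic polynomial} will mean $P(z)=z^k+\sum_{a<k}P_az^a$ with $P_a\in\mathrm{End}(W)$. Its companion matrix is multiplication by $z$ on $W[z]/P(z)W[z]\cong V$. Let $\mathbf e$ be the companion matrix of $z^k$, and $\mathfrak p$ the space of block upper triangular matrices. The next lemma holds over any algebraically closed field.

\begin{lem}\label{lem-real}
\textup{(i)} For $x\in\mathbf e+\mathfrak p$, the $(k,1)$ block of $(z-x)^{-1}$ is the inverse of a monic polynomial $P$. The group $U$ acts freely on $\mathbf e+\mathfrak p$, and its orbits correspond bijectively to monic polynomials. The matrix $x$ is conjugate to the companion matrix of $P$, and $\sum_ax_{aa}=-P_{k-1}$.

\textup{(ii)} Let $\chi$ be a scalar monic polynomial of degree $k$. Consider the triples $y:V\to V$, $i:W\to V$, $j:V\to W$ such that $\chi(y)=0$ and $\chi(y+ij)$ is invertible. The group $G$ acts freely on them, and
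\[
P(z)=\chi(z)\big(1-j(z-y)^{-1}i\big)
\]
defines a bijection from the orbits to the monic polynomials with $\det P$ prime to $\chi$. The matrices $y$ and $y+ij$ are conjugate to the companion matrices of $\chi\cdot1_W$ and $P$.
\end{lem}
\begin{proof}
(i) Let $\iota:W\to V$ be the first inclusion. Then $u=(\iota,x\iota,\dots,x^{k-1}\iota)$ is the unique element of $U$ for which $u^{-1}xu$ is a companion matrix. The formulas are immediate for companion matrices. Conjugation by $u\in U$ fixes the $(k,1)$ block of the resolvent. It changes $x_{aa}$ by $u_{a,a+1}-u_{a-1,a}$, so it also fixes $\sum x_{aa}$.

(ii) For each root $\zeta$ of $\chi$ we have $V=(y-\zeta)V+iW$. By Nakayama's lemma and a dimension count, $i$ induces an isomorphism $W[z]/\chi W[z]\to V$. So the action is free, and we may fix $(y,i)$. The coefficients of $\chi(z)(z-y)^{-1}$ form a basis of the algebra generated by $y$. Hence $j\mapsto P$ is a bijection from all linear maps $j$ to all monic polynomials. The two Schur complements of $\left(\begin{smallmatrix}z-y&i\\j&1\end{smallmatrix}\right)$ show that $\det P=\det(z-y-ij)$, and that $P$ and $z-y-ij$ have isomorphic cokernels after inverting $\chi$.
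\end{proof}

\subsection{The unipotent sum}
For symmetric functions $f,f'$ of degrees $N,n$, put
\[
\mathcal I(f,f')=\frac1{|\Sh^F|}\sum_{u\in\Sh^F}Q_f(u)Q_{f'}(\bar u)\psi_\Sh(u)^{-1}.
\]

\begin{prop}\label{prop-unip}
We have $\mathcal I(f,f')=\epsilon^{\dim\Sh}\big\langle\Exp(\mathbb H/(t-1)),f\otimes f'\big\rangle\big|_{t=\bq}$.
\end{prop}
\begin{proof}
\emph{Step 1: passage to $\mathfrak s=\mathrm{Lie}\,\Sh$.} Choose $c=1$ if $\epsilon=1$, and $c$ with $c+c^q=1$ if $\epsilon=-1$. The map $\mathrm{cay}(x)=(1+cx)(1-(1-c)x)^{-1}$ is a bijection from the nilpotent elements of $\mathfrak s^F$ to the unipotent elements of $\Sh^F$, and it preserves Jordan types. For fixed $\bar x$ we have $\mathfrak c(\mathrm{cay}(x))=\sum_a\tr(hx_{a,a+1})$, where $h=(\mathrm{cay}'/\mathrm{cay})(\bar x)$ lies in the connected group $A=\K[\bar x]^\times$. The block diagonal elements of $A^k$ that carry this linear form to $\tr(\mathbf ex)$ form an $F$-stable coset of the diagonal copy of $A$. By Lang's theorem the coset has a rational point. Since $x$ is nilpotent exactly when $\bar x$ is, we get
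\[
\mathcal I(f,f')=\frac1{|\Sh^F|}\sum_{x\in\mathfrak s^F}R_f(x)Q_{f'}(\bar x)\psi(-\tr\mathbf ex).
\]
Insert \eqref{eq-springer} and sum over $\mathfrak s^F$. The orthogonal complement of $\mathrm{Lie}\,U$ is $\mathfrak p$, so
\[
\mathcal I(f,f')=\frac{\bq^{-\binom N2}}{|M^F|}\sum_{x\in(\mathbf e+\mathfrak p)^F}Q_{\omega f}(x)\,\widehat Q_{f'}\Big(\sum_ax_{aa}\Big).
\]

\emph{Step 2: change of realization.} Choose $\zeta\ne0$ with $\zeta^q=\epsilon\zeta$, and take $\chi=(z-\zeta)^k$. Both maps of Lemma \ref{lem-real} commute with $F$. For $\epsilon=-1$ this refers to the structures
\[
F(i,j)=(E\,{}^tj^{(q)},-{}^ti^{(q)}E^{-1}),\qquad(FP)(z)=(-1)^k\,{}^tP^{(q)}(-z).
\]
By Lang's theorem, their fibres over a rational polynomial with determinant $z^N$ have $|U^F|$ and $|G^F|$ rational points.

In part (ii) of the lemma we have $-P_{k-1}=k\zeta+ji$, and $\widehat Q_{f'}$ is invariant under adding scalars. By the triangularity of Kostka polynomials, $Q_{e_n^k}$ is supported on matrices with vanishing $k$-th power, and its value on the type $(k^n)$ is $\bq^{k\binom n2}$. Therefore
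\[
\mathcal I(f,f')=\frac{\bq^{-\binom N2-k\binom n2}|U^F|}{|G^F||M^F|}\sum_{y,i,j}Q_{e_n^k}(y-\zeta)\,Q_{\omega f}(y+ij)\,\widehat Q_{f'}(ji),
\]
where the sum is over all rational triples.

\emph{Step 3: Fourier inversion.} By \eqref{eq-springer}, the sum over $y$ of the first two factors is
\[
q^{-N^2}\bq^{2\binom N2}\sum_{g\in\mathfrak{gl}_N^F}R_f(g)R_{h_n^k}(g)\,\psi(-\zeta\tr g-\tr gij).
\]
Expand $\widehat Q_{f'}(ji)=\sum_hQ_{f'}(h)\psi(\tr hji)$. We have
\[
\sum_{i,j}\psi\big(\tr j(ih-gi)\big)=\bq^{Nn+[g,h]},\qquad[g,h]=\dim\{i:gi=ih\}.
\]
For $\epsilon=1$ this is clear. For $\epsilon=-1$ it is the Gauss sum of a Hermitian form in $Nn$ variables whose radical has dimension $[g,h]$. Since $\binom N2-k\binom n2=\dim U$ and $2\dim U+Nn=N^2$, we obtain
\[
\mathcal I(f,f')=\frac{\epsilon^{\dim U+Nn}}{|G^F||M^F|}\sum_{g,h}R_f(g)R_{h^k_n}(g)Q_{f'}(h)\,\psi(-\zeta\tr g)\,\bq^{[g,h]}.
\]

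\emph{Step 4: summation over conjugacy classes.} The orders of the centralizers contribute the sign $\epsilon^{N+n}$, so the total sign is $\epsilon^{\dim\Sh}$. What remains is the pairing of $f(X)f'(Y)h_n^k(Z)$ with a product over the orbits of eigenvalues of $g$. The eigenvalue $0$, together with $h$, contributes $\Omega$. By the formula for $\Omega_0$, the logarithm of the product of the other factors is
\[
\sum_{r\ge1}\frac{p_r(X)p_r(Z)}{r(\bq^r-1)}\sum_{b\in\mathbb F_{q^r}^\times}\psi(-\Tr_{\mathbb F_{q^r}/\Fq}b)=-\log\Omega_0 .
\]
Pairing with $h_n^k(Z)$ extracts the coefficient of $(z_1\cdots z_k)^n$, so Lemma \ref{lem-hua} finishes the proof.
\end{proof}

\section{Multiplicity for irreducible representations}\label{sec-mult}

Embed $\Sh$ in $G\times M$ by $g\mapsto(g,\bar g)$. Then $S(\pi,\sigma)=\langle\pi\boxtimes\sigma^\vee,\psi_\Sh\rangle_{\Sh^F}$.

\subsection{Deligne--Lusztig characters}
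For $w\in\mathbb W\phi$, let $T_w\cong(\K^\times)^I$ be an $F$-stable maximal torus of $G\times M$ of type $w$. The point $\xi$ is a rational point of the dual torus. It defines a character $\vartheta$ of $T_w^F$ and a Deligne--Lusztig character $R_w$ of $G^F\times M^F$.

\begin{thm}\label{thm-DL}
We have $\langle R_w,\psi_\Sh\rangle_{\Sh^F}=\epsilon^{\dim\Sh}\sum_d\epsilon^d\Tr_\bq(w,\Pi^d_\xi)$.
\end{thm}
\begin{proof}
For a $w$-stable partition $\CP$ of $I$ into blocks, put $H_\CP=\bigotimes_{B\in\CP}H_B$ and
\[
\tau(\CP)=\Tr_\bq(w,H_\CP)\prod_{O\in\CP/w}(\bq^{|O|}-1)^{-1}.
\]
By the character formula for plethysm, Proposition \ref{prop-unip} says that the unipotent sum for the Green function of $T_w$ is $\epsilon^{\dim\Sh}\sum_\CP\tau(\CP)$.

The semisimple classes of $\Sh^F$ are those of $M^F$. So the character formula \cite[Theorem 4.2]{DL} gives
\[
\langle R_w,\psi_\Sh\rangle_{\Sh^F}=\sum_x\vartheta(x)\,\mathcal I_x .
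\]
Here $x$ runs over the elements of $T_w^F$ that are conjugate into $\Sh$. These are the elements whose fibres, as functions $I\to\K^\times$, are blocks. After conjugating $x$ into the diagonal $M$, the number $\mathcal I_x$ is the unipotent sum over $C_\Sh(x)^F$ for the Green function of $T_w$ in $C_{G\times M}(x)$.

The group $C_\Sh(x)$ is a product of Shalika subgroups, one for each fibre. An orbit of $r$ fibres contributes the sum of Proposition \ref{prop-unip} with $(q,\epsilon,w,\psi)$ replaced by $(q^r,\epsilon^r,w^r,\psi\circ\Tr)$. The signs multiply to $\epsilon^{\dim\Sh}$, because $\dim\Sh\equiv n(1+\binom k2)\pmod 2$. Hence $\mathcal I_x=\epsilon^{\dim\Sh}\sum\tau(\CP)$, summed over the $w$-stable $\CP$ on whose blocks $x$ is constant.

Now exchange the sums. The functions constant on the blocks of $\CP$ form a subtorus $Z_\CP\subset T_w$, and
\[
|Z_\CP^F|=\epsilon^{|\CP|}\prod_{O\in\CP/w}(\bq^{|O|}-1).
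\]
The image of $\xi$ in the dual of $Z_\CP$ is $(\prod_{i\in B}\xi_i)_{B\in\CP}$. So $\vartheta$ is trivial on $Z_\CP^F$ exactly when all blocks are balanced. The theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By \cite{LS},
\[
\pi\boxtimes\sigma^\vee=\pm\frac1{|\mathbb W|}\sum_{w\in\mathbb W\phi}\Tr(w,\rho)R_w .
\]
We find the sign from the degree. We have
\[
R_w(1)=\prod_{i=1}^N(1-\bq^i)\prod_{i=1}^n(1-\bq^i)\prod_c(1-\bq^{|c|})^{-1},
\]
where $c$ runs over the cycles of $w$. Averaging replaces the last product by a product over the $\phi$-orbits of the partitions $\lambda^a$ and $\mu^b$. An orbit of length $r$ with partition $\nu$ gives the hook formula $t^{\sum(i-1)\nu_i}/\prod_h(1-t^h)$ at $t=\bq^r$. Since $1-\bq^j$ has sign $-\epsilon^j$, the degree has sign
\[
\sgn_\alpha(\phi)\,\epsilon^{(N^2+n^2-\alpha\cdot\alpha)/2}=\sg(\alpha)\,\epsilon^{\dim\Sh}.
\]
Now apply Theorem \ref{thm-DL} and average over $\mathbb W\phi$. \qed

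\section{Removing the signs}\label{sec-signs}

Throughout this section we regard the right side of Theorem \ref{main1} as a polynomial $\mathsf S(q)$ in an indeterminate $q$. Of $\phi$ we use only that it preserves $R_\xi^+$ and $\alpha$. In particular, the polynomial identities below remain valid if $(\epsilon,\phi)$ is replaced by $(1,1)$.

\subsection{Root combinatorics}
We use the following standard fact: if $\delta$ is a real root and $\beta\ne\delta$ is a root with $(\beta,\delta)>0$, then $\beta-\delta$ is a root.

\begin{lem}\label{lem-Delta}
\textup{(i)} Let $\delta\in\Delta$ and $\beta\in R_\xi^+$. Then $\beta-\delta$ is not a negative root, and $\delta$ is not a sum of two or more elements of $R_\xi^+$. Distinct elements of $\Delta$ pair nonpositively.

\textup{(ii)} Let $\gamma\neq0$ be a sum of elements of $R_\xi^+$, with $\ell(\gamma)\le n$ and $(\gamma,\delta)\le0$ for all $\delta\in\Delta$. Then there is $v\in\mathcal W$ such that $vR^+_\xi\subset\Lambda^+$ and $v\gamma$ pairs nonpositively with all simple roots. In particular, $\gamma\in D$.
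\end{lem}
\begin{proof}
(i) The first claim is the definition of $\Delta$. In a decomposition of $\delta$, some summand $\beta$ has $(\beta,\delta)>0$, and then $\beta-\delta$ would be a negative root. The last claim holds because the difference of two elements of $\Delta$ is not a root.

(ii) Among the $v$ with $vR_\xi^+\subset\Lambda^+$, choose one minimizing the height of $v\gamma$. Suppose $(v\gamma,\alpha_i)>0$ for a simple root $\alpha_i$, and put $\delta=v^{-1}\alpha_i$. Then $\delta\in R_\xi^+$, since otherwise $s_iv$ contradicts minimality. As $v\delta$ is simple, $\delta$ is not a sum of two elements of $R^+_\xi$. Some summand $\beta$ of $\gamma$ has $(\beta,\delta)>0$, so $\beta-\delta\in R_\xi^+\cup\{0\}$ and $\ell(\delta)\le n$. Thus $\delta\in\Delta$, a contradiction. As in Lemma \ref{lem-cone}(i), $\gamma$ is an imaginary root.
\end{proof}

\begin{lem}\label{lem-degree}
Let $0\ne\gamma\in D$.

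\textup{(i)} If $\gamma=\beta_1+\dots+\beta_r$ with imaginary $\beta_i\in R_\xi^+$, then $\sum p(\beta_i)\le d(\gamma)$. If $\gamma$ is not exceptional, equality holds for exactly one decomposition. It has $r=1$ if $(\gamma,\gamma)<0$, and $r=d(\gamma)$ equal summands if $\gamma$ is isotropic.

\textup{(ii)} If $\gamma$ is not exceptional and $\gamma=\gamma'+\eta$ with $\gamma'\in D$ and $0\ne\eta\in\mathbb N\Delta$, then $d(\gamma')<d(\gamma)$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem-cone}(ii) throughout.

(i) If $\gamma$ is isotropic, all $\beta_i$ are proportional to it, and the claim is clear. Otherwise consider the graph on $\{1,\dots,r\}$ with $-(\beta_i,\beta_j)$ edges between $i\neq j$. If it has $e$ edges, then $p(\gamma)-\sum p(\beta_i)=e-r+1$. Only proportional isotropic roots are non-adjacent, so the graph is connected and complete multipartite. Hence $e\geq r-1$. If equality holds and $r\geq2$, the graph is a star with an isotropic leaf $\theta$. Then $(\gamma,\theta)=-1$, so $\gamma$ is exceptional.

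(ii) We may assume $\gamma'\ne0$. If $(\gamma',\eta)=0$, then $(\eta,\eta)=(\gamma,\eta)\le0$, so $\gamma'$ and $\eta$ are isotropic and proportional, and the claim is clear. Otherwise $(\gamma,\eta)\le0$ gives
\[
p(\gamma)\ge p(\gamma')-\tfrac12(\gamma',\eta)>p(\gamma').
\]
This settles the case $(\gamma',\gamma')<0$. If $\gamma'=m\theta$ is isotropic with $m=d(\gamma')$, then $(\theta,\eta)=(\theta,\gamma)\le-2$, and so $p(\gamma)\ge1+m$.
\end{proof}

\begin{lem}\label{lem-exc}
Let $\gamma$ be exceptional, and let $v$ be as in Lemma \ref{lem-Delta}. Then $v\gamma=m\theta+\eta$ with $m=d(\gamma)\ge2$. Here $\theta$ is the null root of an affine subgraph $\Gamma_0$, and $\eta$ is a simple root outside $\Gamma_0$, joined to a vertex $o\in\Gamma_0$ at which $\theta$ has coefficient $1$. Both $\theta$ and $\eta$ lie in $vR_\xi^+$.
\end{lem}
\begin{proof}
Transport everything by $v$. Take an isotropic $\theta'\in R^+_\xi$ with $(\gamma,\theta')=-1$. It is conjugate to the null root $\theta$ of an affine subgraph $\Gamma_0$, and $\theta'-\theta\in\Lambda^+$. So $-1\le(\gamma,\theta)<0$.

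Expanding $\gamma$ in simple roots in $(\gamma,\theta)=-1$, we see that the support of $\gamma$ contains exactly one neighbour $\eta$ of $\Gamma_0$. Its coefficient is $1$, and it is joined to a vertex $o$ where $\theta$ has coefficient $1$. Along an arm, the coefficients of $\gamma$ form a convex sequence ending in $0$, so the support stops at $\eta$.

Expanding $\theta$ instead, we see that $\gamma$ is orthogonal to all vertices of $\Gamma_0$ but one, $o'$. The pairing there is $-1$, and $\theta$ has coefficient $1$ at $o'$. If $o'\neq o$, the vector $\gamma-\eta$ would place a nonzero minuscule weight of $\Gamma_0\setminus\{o\}$ in the root lattice. So $o'=o$ and $\gamma=m\theta+\eta$. We have $p(\gamma)=m$ and $(\gamma,\eta)=2-m\le0$.

Finally, $-1=(m-1)(\theta,\theta')+(\theta+\eta,\theta')$, and $\theta+\eta$ is isotropic. By Lemma \ref{lem-cone}(ii), either $\theta'=\theta$, or $m=2$ and $\theta'=\gamma-\theta$. In both cases $\xi^\theta=\xi^\eta=1$.
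\end{proof}

\subsection{Kac polynomials as a character}\label{ss-char}
Let $\mathcal U$ be the graded polynomial representation of $\check G=\GL_N(\C)\times\GL_n(\C)$ with character $\mathbb H$. A subscript $\xi$ denotes the sum of the weight spaces with $\xi^\beta=1$. The Levi subgroup $\check G_\xi$ with simple roots $J$ acts on $\mathcal U_\xi$, and so does the permutation matrix $\phi$. On any $d$-th symmetric power we put $\Phi=\epsilon^d\phi$.

Let $V_\alpha$ be the irreducible $\check G_\xi$-module given by the partitions $\lambda^a,\mu^b$, with $\phi$ permuting its tensor factors. For our choice of positive roots, $\alpha$ is its lowest weight, and $\phi$ fixes the lowest vector. Thus
\[
\mathrm m(\mathcal M):=\Hom_{\check G_\xi}(V_\alpha,\mathcal M)\cong\Big(\mathcal M\Big/\sum_{\delta\in J}e_\delta\mathcal M\Big)_\alpha ,
\]
where the $e_\delta$ are root vectors. The $(1,\dots,1)$-weight spaces of $V_\alpha$ and $\Sym^d\mathcal U_\xi$ are $\rho$ and $\Pi_\xi^d$. So Schur--Weyl duality gives
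\begin{equation}\label{eq-sym}
\mathsf S(q)=\sg(\alpha)\Tr_\bq\big(\Phi,\mathrm m(\Sym\mathcal U_\xi)\big).
\end{equation}

If a permutation $w$ fixes a root $\beta$ of positive level, then
\begin{equation}\label{eq-top}
\Tr_t(w,\mathcal U_\beta)=\sgn_\beta(w)\,t^{p(\beta)}+\text{lower terms}.
\end{equation}
Indeed, every weight $\beta'$ occurring in degree $p(\beta)$ and level $\ell(\beta)$ has $p(\beta')\geq p(\beta)$. So $\beta$ is an extremal weight there, and the Levi subgroup fixing $\beta$ acts on the weight line by the corresponding product of powers of determinants.

Let $\g$ be the derived Kac--Moody algebra of $\Gamma$, graded by $\Lambda$. The series $\sum_{\beta>0}(A_\beta(t)-\dim\g_\beta)e^\beta$ is $\mathcal W$-invariant and supported on imaginary roots. By induction on height, it is a locally finite $\Z[t]$-combination of characters of integrable irreducible lowest weight modules. Let $\CV$ be the corresponding graded supermodule, in which negative coefficients give odd summands. Its weights are imaginary roots by Lemma \ref{lem-cone}(i).

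From now on, traces and symmetric algebras are taken in the super sense. Traces on symmetric algebras then depend only on classes in the Grothendieck group. The group $\check G$ acts on $\g$ and on $\CV$, and the positive level part of $\mathcal L=\g^+\oplus\CV$ has the same class as $\mathcal U$.

Let $\fk$ be the derived Kac--Moody algebra with Cartan matrix $((\delta,\delta'))_{\delta,\delta'\in\Delta}$, again graded by $\Lambda$. By Lemma \ref{lem-Delta}(i) and the Serre presentation \cite[Theorem 9.11]{K2}, a choice of $\mathfrak{sl}_2$-pairs $e_\delta\in\g_\delta$, $f_\delta\in\g_{-\delta}$ gives a homomorphism $\fk\to\g$. It is injective on $\fk^+$. To see this, take a homogeneous element of least height in the kernel. Its weight is not in $\Delta$, so all $f_\delta$ kill it, and it vanishes by \cite[Lemma 1.5]{K2}.

By Lemma \ref{lem-Delta}(i),
\[
\CV'=\g_\xi^+/\fk^+\oplus\CV_\xi
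\]
is an integrable $\fk$-module with weights in $R_\xi^+$. Reflections in $\Delta$ carry any weight to one that pairs nonpositively with $\Delta$, without raising its level. So the weights of $\CV'$ of level $\le n$ are imaginary, by Lemma \ref{lem-Delta}(ii). By complete reducibility \cite[Theorem 10.7]{K2},
\begin{equation}\label{eq-dec}
\Sym\CV'=\bigoplus_\gamma K_\gamma\otimes L(\gamma).
\end{equation}
Here $L(\gamma)$ is the integrable irreducible $\fk$-module of lowest weight $\gamma$, and $K_\gamma$ is the space of lowest vectors of weight $\gamma$. Those $\gamma$ that occur and have level $\le n$ lie in $D$. For $\gamma\in D^\phi$, let $\phi$ act on $L(\gamma)$ fixing the lowest vector, and define
\[
c_\gamma(q)=\sg(\gamma)\Tr_\bq(\Phi,K_\gamma).
\]
Everything is defined over $\mathbb Q$ and $\Phi$ has finite order, so $c_\gamma\in\Z[q]$. Let $\fr$ be the positive level part of $\fk^+$. Then $\mathcal U_\xi$ has the class of $\fr\oplus\CV'$, and \eqref{eq-sym} becomes
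\begin{equation}\label{eq-sum}
\mathsf S(q)=\sum_{\gamma\in D^\phi}c_\gamma(q)\,\sg(\alpha)\sg(\gamma)\Tr\big(\Phi\otimes\phi,\ \mathrm m(\Sym\fr\otimes L(\gamma))\big).
\end{equation}

\subsection{Canonical bases}
We use the following facts from \cite[Chapter 14]{Lu}. The canonical basis of Lusztig's algebra $\mathbf f$ is stable under graph automorphisms and under reversal of words. At $v=1$ it gives a basis of $\mathbf U_\gamma$, and each of $e_\delta\mathbf U_\gamma$ and $\mathbf U_\gamma e_\delta$ is spanned by a subset of this basis.

\begin{prop}\label{prop-can}
For $\gamma\in D^\phi$, the factor multiplying $c_\gamma(q)$ in \eqref{eq-sum} equals $|\mathbf B_\gamma^F|$.
\end{prop}
\begin{proof}
We first normalize signs. Let $x_i$, $i\in I$, be invertible anticommuting variables, permuted by $\phi$, and let $x^\beta$ be the ordered monomial. For $\beta,\beta'\in\Lambda$ we have $x^\beta x^{\beta'}=(-1)^{(\beta,\beta')}x^{\beta'}x^\beta$. Hence
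\[
\Psi(x^\beta)=\epsilon^{(\beta,\beta)/2}\phi(x^\beta)
\]
is an automorphism of the span of these monomials if $\epsilon=1$, and an anti-automorphism if $\epsilon=-1$. If $\phi\beta=\beta$, then $\Psi(x^\beta)=\sg(\beta)x^\beta$. Write $\phi(x^\delta)=\kappa_\delta x^{\phi\delta}$. A power of $\phi$ fixing $\delta$ acts by the same sign on $x^\delta$ and on $\g_\delta$. This follows from \eqref{eq-top} in positive level and is clear in level $0$. So we may choose the $e_\delta$ with $\phi(e_\delta)=\kappa_\delta e_{\phi\delta}$.

The algebra $\mathbf U_\gamma$ is the enveloping algebra of the positive part of a Kac--Moody algebra. In this Lie algebra, the part of degree $1$ in $e_\infty$ is $L(\gamma)$. Let $\widehat\fr$ be the ideal generated by $e_\infty$ and the $e_\delta$ with $\delta\notin J$. Symmetrization and the Poincar\'e--Birkhoff--Witt theorem give
\[
\Sym\widehat\fr\Big/\sum_{\delta\in J}\mathrm{ad}(e_\delta)\Sym\widehat\fr\ \cong\ \mathbf U_\gamma\Big/\sum_{\delta\in J}(e_\delta\mathbf U_\gamma+\mathbf U_\gamma e_\delta),
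\]
and $-1$ on $\widehat\fr$ corresponds to the antipode. So $\mathbf B_\gamma$ is a basis of $\mathrm m(\Sym\fr\otimes L(\gamma))$. In multidegree $(m_\delta)$, the operator $\Phi\otimes\phi$ equals $\prod_\delta(\epsilon\kappa_\delta)^{m_\delta}\cdot F$. It remains to show that
\[
\varsigma=\sg(\alpha)\sg(\gamma)\prod_\delta(\epsilon\kappa_\delta)^{m_\delta}
\]
equals $1$ whenever $F$ fixes a canonical basis element of this multidegree.

For a word $\mathbf i$ of this multidegree, replace each letter $\delta$ by $x^\delta$ and the letter $\infty$ by $x^\gamma$. The product is $s_{\mathbf i}x^\alpha$ with $s_{\mathbf i}=\pm1$. Applying $\Psi$ gives $s_{F\mathbf i}=\varsigma s_{\mathbf i}$.

Up to a power of $1-v^{-2}$, Lusztig's pairing of two words $\mathbf i,\mathbf j$ is a sum of powers of $v$, one for each permutation carrying $\mathbf i$ to $\mathbf j$. The exponent is the sum of the Cartan entries of the inverted pairs of letters. So the substitution $v\mapsto-v$ multiplies the pairing by $s_{\mathbf i}s_{\mathbf j}$. Since $\mathbf f$ is the quotient by the radical of this pairing, the rules $v\mapsto-v$, $\mathbf i\mapsto s_{\mathbf i}\mathbf i$ define a semilinear automorphism $\tau$ of the weight space of $\mathbf f$. It satisfies $\tau F\tau^{-1}=\varsigma F$. The trace of $F$ on this space is the number of fixed canonical basis elements. If this integer is nonzero, then $\varsigma=1$.
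\end{proof}

\subsection{The polynomials $c_\gamma$}

\begin{prop}\label{prop-exc}
Let $\gamma\in D^\phi$ be exceptional, and put $m=d(\gamma)$. If $\epsilon=1$, then $c_\gamma$ has leading term $(m-1)q^m$. If $\epsilon=-1$, then $c_\gamma$ has leading term $q^m$ for even $m$, and $c_\gamma=0$ for odd $m$.
\end{prop}
\begin{proof}
Conjugate $\xi$, $\fk$ and $\phi$ by a lift of the element $v$ of Lemma \ref{lem-exc}, so that $\gamma=m\theta+\eta$. We consider only weights supported on $\Gamma_0\cup\{\eta\}$. Superscripts $(0)$ and $(1)$ indicate the coefficient of $\eta$. Let $\g_0$ be the simple Lie algebra of $\Gamma_0\setminus\{o\}$, with Cartan subalgebra $\mathfrak h_0$ of dimension $r$. The algebra of $\Gamma_0$ is its affinization, with a loop variable $z$ of weight $\theta$.

The operator $\phi$ is the product of a character of $\Lambda$ and a lift of some $w\in\mathcal W$. We have $w\gamma=\gamma$ and $w\eta>0$. So $w$ is a product of reflections at vertices of $\Gamma_0\setminus\{o\}$ and at vertices not adjacent to the support of $\gamma$. The lifts of the latter act trivially on our weight spaces. Thus $\phi$ fixes $\theta$ and $\eta$, and it acts through a character of $\Lambda$ and the simply connected group of $\g_0$.

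The roots of $\g_0$ killed by $\xi$ generate a semisimple subalgebra with Cartan subalgebra $\mathfrak h_1\subset\mathfrak h_0$. The elements of $\Delta$ supported on $\Gamma_0$ are the simple roots of the affinizations of its simple factors, and also $\eta\in\Delta$. The level bound holds for all these roots, since subtracting any one of them from $\gamma$ leaves a sum of elements of $R^+_\xi$. Let $\fk_0\subset\fk$ be the subalgebra for the elements of $\Delta$ supported on $\Gamma_0$. It acts trivially on
\[
\mathcal H:=\CV'^{(0)}=z\mathfrak h_1^\perp[z]\oplus\CV^{(0)}.
\]

We have $A_{j\theta}=t+r$ for $j\ge1$, and
\[
\sum_{j\ge0}A_{\eta+j\theta}(t)z^j=\prod_{j\ge1}(1-tz^j)^{-1}(1-z^j)^{-r}.
\]
Indeed, $A_{\eta+j\theta}$ is the reversed Poincar\'e polynomial of a quiver variety \cite{CBV}. This variety is the Hilbert scheme of $j$ points on the resolved Kleinian singularity \cite{Ku}, and G\"ottsche's formula \cite{GS} applies. Now $\mathcal L^{(1)}$ is a sum of shifts of the basic module $\g^{(1)}$ of the affine algebra. The two formulas show that it has the class of $\g^{(1)}\otimes\Sym\CV^{(0)}$.

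Call a vector \emph{special} if it is a lowest vector for $\fk_0$ with weight in $\eta+\mathbb N\theta$. In the Frenkel--Kac realization \cite{FK}, the special vectors of $\g^{(1)}$ span $\g_\eta\otimes\Sym(z\mathfrak h_1^\perp[z])$. So the special vectors of $\mathcal L^{(1)}$ give the class of $\g_\eta\otimes\Sym\mathcal H$.

The $\fk_0$-module $\fk^{(1)}$ is generated by the lowest vectors $e_\delta$, where $\delta\in\Delta$ has $\eta$-coefficient $1$. Only $e_\eta$ is special, since $\eta+i\theta$ is not a real root for $i\ne0$. For the same reason, $L(j\theta)^{(1)}$ has a single special line when $j>0$, obtained by applying $e_\eta$ to the lowest vector. If $\gamma'$ has $\eta$-coefficient $1$, then $L(\gamma')^{(1)}$ is irreducible under $\fk_0$.

Let $\kappa$ be the sign by which $\phi$ acts on $\g_\eta$. Let $T$ act on the part of $\mathcal H$ of degree $i$ and weight $j\theta$ by $\bq^iz^j\phi$, and put $Z_{\pm1}=\det(1\mp T)^{-1}$. We take the trace of $\Phi$ on the special vectors of both sides of \eqref{eq-dec}. Since $(\Sym\CV')^{(1)}=\CV'^{(1)}\otimes\Sym\mathcal H$, we get
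\[
\epsilon\kappa(Z_1-1)Z_\epsilon=\sum_j\Tr_\bq(\Phi,K_{\eta+j\theta})z^j+\kappa(Z_\epsilon-1).
\]
So $\Tr_\bq(\Phi,K_\gamma)$ is the coefficient of $z^m$ in
\[
\kappa(Z_1-1)^2\quad(\epsilon=1),\qquad\qquad-\kappa\big(\det(1-T^2)^{-1}-1\big)\quad(\epsilon=-1).
\]
The second series is even in $z$, which gives the vanishing statement. In both series the coefficient of $z^m$ has degree at most $m$ in $q$. Its term of degree $m$ comes from the single eigenvalue $a\bq z$ of $T$ on $\CV_\theta$, where $a=\pm1$. Since $\sgn_\beta(\phi)$ is multiplicative in $\beta$, \eqref{eq-top} gives $\sg(\gamma)=\epsilon^{m-1}\kappa a^m$. The leading terms follow.
\end{proof}

\begin{prop}\label{prop-nonexc}
If $\gamma\in D^\phi$ is not exceptional, then $c_\gamma$ is monic of degree $d(\gamma)$.
\end{prop}
\begin{proof}
We have $c_0=1$, and we use induction on height. For an imaginary root $\beta\in R^+_\xi$, the space $\CV'_\beta$ has the class of $\mathcal U_\beta-\fk^+_\beta$, where $\fk^+_\beta$ has degree $0$. By Lemma \ref{lem-degree}(i) and \eqref{eq-top}, the trace of $\Phi$ on $(\Sym\CV')_\gamma$ has leading term $\epsilon\sgn_\gamma(\phi)\bq^{p(\gamma)}$ if $(\gamma,\gamma)<0$, and $\sgn_\gamma(\phi)(\epsilon\bq)^{d(\gamma)}$ if $\gamma$ is isotropic. Both equal $\sg(\gamma)q^{d(\gamma)}$. In \eqref{eq-dec}, a summand with $\gamma'\neq\gamma$ contributes a polynomial of degree at most $d(\gamma')$, by induction and Proposition \ref{prop-exc}. This is less than $d(\gamma)$ by Lemma \ref{lem-degree}(ii).
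\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By \eqref{eq-sum} and Propositions \ref{prop-can}--\ref{prop-nonexc},
\begin{equation}\label{eq-final}
\mathsf S(q)=\sum_{\gamma\in D^\circ}c_\gamma(q)|\mathbf B_\gamma^F|,
\end{equation}
and the $c_\gamma$ have the stated properties. So the polynomial $\mathsf S$ is nonzero exactly when $\mathbf B^F_\gamma\neq\emptyset$ for some $\gamma\in D^\circ$. Suppose this holds. If $\epsilon=1$ and $\phi=1$, then $\mathsf S$ has nonnegative coefficients, so it has no positive root.

In general the coefficients of $\mathsf S$ are integers of absolute value at most $\dim\Pi_\xi\le\dim\Pi_1$. Theorem \ref{thm-DL}, applied with $q=2$, $\epsilon=1$, $\xi=1$ and $w=1$, identifies $\Tr_2(1,\Pi_1)$ with the dimension of a subspace of the functions on the flag variety of $G$ over $\mathbb F_2$. Hence
\[
\dim\Pi_1\le\Tr_2(1,\Pi_1)\le\prod_{i=1}^N(2^i-1)<2^{N(N+1)/2}.
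\]
A positive integer root of $\mathsf S$ divides its lowest nonzero coefficient, so it is less than $2^{N(N+1)/2}$. \qed

\section{The dual criterion}\label{sec-dual}

In this section we work over $\C$, and the entries of $\xi$ are roots of unity. By \eqref{eq-final} with $(\epsilon,\phi)$ replaced by $(1,1)$,
\begin{equation}\label{eq-split}
\Hom_{\mathbb W}(\rho,\Pi_\xi)\ne0\iff\mathrm m(\Sym\fr\otimes L(\gamma))\neq0\ \text{ for some }\gamma\in D.
\end{equation}

\subsection{Multiplicative preprojective algebras}
Choose multiplicatively independent $\zeta_1,\dots,\zeta_k\in\C^\times$, with product $\zeta$. We apply Lemma \ref{lem-real}(ii) with $\chi=\prod(z-\zeta_a)$. For $x=y+ij$ we have
\[
y^{-1}x=1+y^{-1}ij,\qquad(-1)^kP(0)=\zeta(1+jy^{-1}i).
\]
The matrix $\zeta^{-1}x_\sigma$ has no eigenvalue $1$. So $(*)$ holds if and only if there are matrices $x,y$ with
\begin{equation}\label{eq-DS}
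x\sim x_\pi,\qquad y\sim\mathrm{diag}(\zeta_11_n,\dots,\zeta_k1_n),\qquad y^{-1}x\sim1_{N-n}\oplus\zeta^{-1}x_\sigma ,
\end{equation}
where $\sim$ denotes conjugacy.

To this problem Crawley-Boevey and Shaw \cite{CBS} attach a multiplicative preprojective algebra $\mathcal A$ of the star-shaped graph $\Gamma_{k+N,n}$. Solutions of \eqref{eq-DS} correspond to the $\mathcal A$-modules of dimension $(0^k,\alpha)$ whose inward arrows are injective and whose outward arrows are surjective. The kernels of the composite inward maps form a submodule, and dually. So this condition says that no nonzero submodule or quotient vanishes at the branch vertex.

Up to inversion, the parameter of $\mathcal A$ takes the value $\xi^\beta\prod\zeta_a^{b_a}$ on $(b_1,\dots,b_k,\beta)$. It therefore kills exactly the positive roots $(0^k,\beta)$ with $\beta\in R^+_\xi$. We omit the zeros from now on, and use three known facts.
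\begin{enumerate}
\item[(A1)] The dimension vector of a simple module lies in $R_\xi^+$. For modules $Y,Y'$ we have
\[
\dim\mathrm{Ext}^1(Y,Y')=\dim\Hom(Y,Y')+\dim\Hom(Y',Y)-(\dim Y,\dim Y').
\]
\item[(A2)] Suppose $\beta\in R^+_\xi$ satisfies $p(\beta)>\sum p(\beta_i)$ for every decomposition of $\beta$ into two or more elements $\beta_i\in R_\xi^+$. Then simple modules of dimension $\beta$ exist, and they form a family of dimension $2p(\beta)$.
\item[(A3)] Fix finitely many nonisomorphic simple modules. The category of finite-dimensional modules with composition factors among them is equivalent to the category of nilpotent modules over the preprojective algebra whose double quiver is their Ext-quiver.
\end{enumerate}
Facts (A1) and (A2) are in \cite{CBS}. Fact (A3) is the local structure theorem for $2$-Calabi--Yau algebras over $\C$; see \cite{BGV} and \cite[Section 5]{KaS}. It applies because $\mathcal A$-modules form a Serre subcategory of the modules for a larger quiver containing a cycle, whose algebra is $2$-Calabi--Yau by \cite{KaS}.

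By Lemma \ref{lem-Delta}(i), each $\delta\in\Delta$ satisfies the hypothesis of (A2). Let $Y_\delta$ be a simple module of dimension $\delta$. By (A1) and Lemma \ref{lem-Delta}(ii), every other simple module of level $\le n$ has its dimension vector in $D$, hence has positive level. Call a module \emph{reduced} if it has no submodule or quotient isomorphic to $Y_\delta$ with $\delta\in J$. We have shown that $(*)$ holds if and only if there is a reduced module of dimension $\alpha$.

\begin{lem}\label{lem-sigma}
If $0\neq\gamma\in D$ is not exceptional and $d(\gamma)=p(\gamma)$, then $\gamma$ satisfies the hypothesis of \textup{(A2)}.
\end{lem}
\begin{proof}
Take a decomposition of $\gamma$. If a summand $\beta\notin\Delta$ has $(\beta,\delta)>0$ for some $\delta\in\Delta$, replace it by $s_\delta\beta$ and $(\beta,\delta)$ copies of $\delta$. The root $s_\delta\beta$ is positive by Lemma \ref{lem-Delta}(i), and $\sum p(\beta_i)$ is unchanged. Eventually all summands lie in $\Delta\cup D$. If none lies in $\Delta$, apply Lemma \ref{lem-degree}(i). Otherwise let $\gamma'$ be the sum of those in $D$. Then $\sum p(\beta_i)\le d(\gamma')<d(\gamma)$ by both parts of that lemma.
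\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Let $\gamma_1,\dots,\gamma_m$ be nonzero elements of $D$, with $m\geq0$. Extend the graph on $\Delta$ by pairwise non-adjacent vertices $\infty_1,\dots,\infty_m$, joining $\infty_j$ to $\delta$ by $-(\gamma_j,\delta)$ edges. Call the sequence \emph{good} if the preprojective algebra of this graph has a nilpotent module such that
\begin{itemize}
\item its dimension is $1$ at each $\infty_j$ and $m_\delta$ at $\delta$, with $\sum\gamma_j+\sum m_\delta\delta=\alpha$;
\item its top and its socle vanish at the vertices in $J$.
\end{itemize}

By Kashiwara--Saito \cite{KS}, the components of the nilpotent varieties correspond to canonical basis elements. The generic top and socle of a component vanish at $\delta$ exactly when the basis element lies in neither one-sided ideal generated by $e_\delta$. Arguing as in Proposition \ref{prop-can}, we find that the sequence is good if and only if $\mathrm m(\Sym\fr\otimes\mathcal M)\ne0$. Here $\mathcal M$ is the part of degree $1$ in every $e_{\infty_j}$ of the symmetric algebra of the Lie ideal that they generate. It is an integrable $\fk$-module containing $\bigotimes_jL(\gamma_j)$. Its lowest weights of level $\le n$ lie in $D$, by Lemma \ref{lem-Delta}(ii).

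Suppose that a reduced module of dimension $\alpha$ exists. Pass to a nilpotent module by (A3), and choose a basis adapted to a composition series. Split each vertex outside $\Delta$ into one vertex for each of its basis vectors, and delete all arrows between the new vertices. The relations, top and socle at the vertices of $\Delta$ are unchanged. The relations at the new vertices hold because all arrows are strictly triangular. So we obtain a good sequence, and \eqref{eq-split} gives $\Hom_{\mathbb W}(\rho,\Pi_\xi)\neq0$.

Conversely, let $\gamma$ be as in \eqref{eq-split}. We choose a sequence as follows.
\begin{itemize}
\item If $\gamma=0$, take the empty sequence.
\item If $\gamma$ is neither isotropic nor exceptional, take $(\gamma)$.
\item Otherwise $\gamma=m\theta$ or $\gamma=m\theta+\eta$, with $m=d(\gamma)$, $\theta\in D$ isotropic and $d(\theta)=1$. In the second case $\eta\in\Delta$, $(\theta,\eta)=-1$ and $m\geq2$, by Lemma \ref{lem-exc}. Take $m$ copies of $\theta$.
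\end{itemize}
In each case $L(\gamma)\subset\bigotimes_jL(\gamma_j)$, so the sequence is good. By Lemma \ref{lem-sigma} and (A2), there are pairwise nonisomorphic simple modules of dimensions $\gamma_j$. By (A1), the Ext-quiver of these modules and the $Y_\delta$ is the double of our graph, with additional loops at the $\infty_j$. Let the loops act by zero. Then (A3) produces a reduced $\mathcal A$-module of dimension $\alpha$, so $(*)$ holds.

The remaining assertions of Theorem \ref{main3} follow from Theorem \ref{main1}. \qed

\end{document}
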